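\documentclass[12pt]{amsart}
\usepackage{times,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{rem}[defn]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The explicit formulae without scaling limits]{The explicit formulae in the ergodic decomposition of infinite Pickrell measures without scaling limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of Theorem \ref{main}, the formula of Bufetov and Qiu for the kernels that describe the ergodic decomposition of infinite Pickrell measures. The formula was found as a scaling limit of deformed Jacobi ensembles. Here the kernel is shown to be reproducing by a direct application of Cauchy's integral formula.
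\end{abstract}

\maketitle

\section{Introduction.}

\subsection{Outline of the main result}

\subsubsection{Pickrell measures}
Fix $s\in\R$. Suitably normalized, the measures
$$\det(1+Z^*Z)^{-2N-s}\,dZ$$
on $N\times N$ complex matrices are, for all large $N$, the corner marginals of a single measure on infinite matrices, the Pickrell measure \cite{P87,BO}. It is invariant under left and right multiplication by $U(\infty)$, and its mass is infinite exactly when $s\le-1$. Through the classification of ergodic measures \cite{P91,OV}, its ergodic decomposition is encoded by a measure $\B^{(s)}$ on the space of configurations on $(0,\infty)$. Let $\wt\B^{(s)}$ be the image of $\B^{(s)}$ under $y=4/x$.

For $s>-1$, by the work of Borodin and Olshanski \cite{BO}, $\wt\B^{(s)}$ is the Bessel point process \cite{TW}. Its kernel
\begin{equation}\label{bessel}
\frac{J_s(\sqrt y)\sqrt{y'}J_s'(\sqrt{y'})-\sqrt yJ_s'(\sqrt y)J_s(\sqrt{y'})}{2(y-y')}
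\end{equation}
defines an orthogonal projection in $L^2(0,\infty)$, whose range is denoted by $\wt L^{(s)}$.

The case $s\le-1$ was settled by Bufetov \cite{B15}. Choose the integer $n\ge1$ so that $\beta=s+2n\in(-1,1]$, and put
$$
\wt H^{(s)}=\wt V^{(s)}\oplus\wt L^{(\beta)},\qquad
\wt V^{(s)}=\Span\big(y^{s/2},y^{s/2+1},\dots,y^{s/2+n-1}\big),
$$
where for $\beta=1$ the last generator $y^{-1/2}$ is replaced by $y^{-1/2}J_0(\sqrt y)$.\footnote{This is the form given in the remark after Proposition 1.1 in Part I of \cite{B15}. That paper also uses $y^{-1/2}J_{\beta-1}(\sqrt y)$ as the last generator. The proof of Lemma \ref{range} works equally for this choice when $\beta\ne0$. For $\beta=0$ the power must be used, since $J_{-1}=-J_1$.}
Let $\chi_\delta$ be the indicator of $(\delta,\infty)$, and let $\Conf_\delta$ be the set of configurations contained in $(\delta,\infty)$. According to \cite[Part I, Proposition 1.1 and Theorem 1.11]{B15}, the measure $\wt\B^{(s)}$ is characterized, up to a constant factor, by two properties.
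\begin{itemize}
\item[(i)] It is carried by $\bigcup_{\delta>0}\Conf_\delta$.
\item[(ii)] For every $\delta>0$ the subspace $\chi_\delta\wt H^{(s)}$ is closed in $L^2(0,\infty)$, and the restriction of $\wt\B^{(s)}$ to $\Conf_\delta$ is a positive multiple of the determinantal probability measure induced by the orthogonal projection onto this subspace.
\end{itemize}
For $s>-1$ we put $n=0$, $\beta=s$ and $\wt H^{(s)}=\wt L^{(s)}$. Then (i) and (ii) hold as well, see \cite[\S2.3]{B13}. In the variable $x$, the space $\wt H^{(s)}$ becomes
$$H^{(s)}=\{x^{-1}f(4/x):f\in\wt H^{(s)}\}.$$

For a function $g\ge0$, write $\Psi_g(X)=\prod_{x\in X}g(x)$. For suitable $g$, the normalized measure $\Psi_g\B^{(s)}$ is determinantal, and it is induced by the orthogonal projection $\Pi^g$ onto $\sqrt g\,H^{(s)}$ \cite{B15}. Bufetov and Qiu \cite{BQ} computed the kernel of $\Pi^g$ for a family of rational functions $g$. Our aim is to prove their formula directly.

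\subsubsection{Formulation of the main result}
Let $W$ denote the Wronskian in the variable $t$. With $J_\alpha$ the Bessel function and $K_\alpha$ the Macdonald function, set $J_{\alpha,y}(t)=J_\alpha(t\sqrt y)$ and $K_{\alpha,v}(t)=K_\alpha(t\sqrt v)$. Given positive numbers $v_1,\dots,v_m$, put $P(y)=\prod_{j=1}^m(y+v_j)$ and
\begin{gather*}
A(t,y)=W(K_{\alpha,v_1},\dots,K_{\alpha,v_m},J_{\alpha,y})(t),\qquad B(t,y)=\partial_tA(t,y),\\
C(t)=W(K_{\alpha,v_1},\dots,K_{\alpha,v_m})(t).
\end{gather*}

\begin{thm}[Bufetov and Qiu \cite{BQ}]\label{main}
Let $s\in\R$, and let $m$ be a natural number with $\alpha:=s+m>-1$. Let $v_1,\dots,v_m>0$ be distinct, and let
$$g(x)=\prod_{j=1}^m\frac4{4+v_jx}.$$
Then $C(1)\ne0$, the subspace $\sqrt g\,H^{(s)}$ is closed in $L^2(0,\infty)$, and the orthogonal projection onto it has the kernel
\begin{equation}\label{formula}
\Pi^g(x,x')=\frac{A(1,4/x)B(1,4/x')-B(1,4/x)A(1,4/x')}{2\sqrt{P(4/x)P(4/x')}\;C(1)^2\,(x'-x)}.
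\end{equation}
The measure $\Psi_g\B^{(s)}$ is finite and, after normalization, determinantal with this kernel.
\end{thm}

The idea of the proof is as follows. Up to an elementary factor, $J_\alpha(t\sqrt y)$ is the jump of $(-z)^{\alpha/2}K_\alpha(t\sqrt{-z})$ across the positive axis. If the latter function is put in the last row of the determinant $A$ or $B$, the result vanishes at each $z=-v_j$, because two rows become proportional. These zeros cancel the poles of $1/P$. The integral of the kernel against a function from its intended range then reduces to a single residue.

\begin{rem}\upshape
The proof in \cite{BQ}, the only earlier one known to us, goes through Jacobi ensembles. It needs Uvarov's formula \cite{U}, Mehler--Heine asymptotics for finite differences of all orders of the Jacobi functions of both kinds, and a weak convergence theorem that identifies the limit. Its authors note that they had no way around the scaling limit, even for $s>-1$. None of these steps occurs below, and no result of \cite{BQ} is used.

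The tools that replace them are classical. The contour integral in Lemma \ref{cauchy} goes back to Hankel \cite[\S13.53]{W}. Pairing a function with its Cauchy transform, and the arguments by positivity and by Liouville's theorem in Lemmas \ref{nonzero} and \ref{det}, are borrowed from the Riemann--Hilbert approach to orthogonal polynomials \cite{FIK,KMVV}. In that language the Wronskians, familiar from Crum \cite{Cr}, perform a Schlesinger transformation; see Bertola and Cafasso \cite{BC} for such transformations of other kernels. Claeys and Glesner \cite{CG} characterize by Riemann--Hilbert problems the kernels obtained from integrable determinantal probability measures by multiplicative functionals. The view of $\wt L^{(s)}$ as a space of entire functions is due to de Branges \cite{dB}.
\end{rem}

\subsection{Organization of the paper}
Section 2 collects textbook facts about Bessel functions. In Section 3 we compute the reproducing kernel of a weighted space of entire functions. In Section 4 we identify this space with $\sqrt g\,H^{(s)}$ and check the statement about $\Psi_g\B^{(s)}$.

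\section{Preliminary formulae for Bessel functions.}

\subsection{Notation}
Let $D=\C\setminus[0,\infty)$. For $z\in D$ we always write $\lambda=\sqrt{-z}$, with $\re\lambda>0$. Thus $|\lambda|^2=|z|$, and $\re\lambda$ extends continuously by zero to the cut. All $O$-estimates are uniform in $\arg z$. For $k\ge0$ define
\begin{align*}
\varphi_k(z)&=\partial_t^k\big[\lambda^{-\alpha}I_\alpha(t\lambda)\big]_{t=1}=\lambda^{k-\alpha}I_\alpha^{(k)}(\lambda),\\
\psi_k(z)&=\partial_t^k\big[\lambda^{\alpha}K_\alpha(t\lambda)\big]_{t=1}=\lambda^{k+\alpha}K_\alpha^{(k)}(\lambda),
\end{align*}
where $I_\alpha$ is the modified Bessel function of the first kind. The functions $\psi_k$ are holomorphic in $D$. The power series of $I_\alpha$ shows that the $\varphi_k$ are entire and real on $\R$. For $y,v>0$ we have
\begin{equation}\label{values}
\varphi_k(y)=y^{-\alpha/2}J_{\alpha,y}^{(k)}(1),\qquad
\psi_k(-v)=v^{\alpha/2}K_{\alpha,v}^{(k)}(1).
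\end{equation}

\subsection{Jumps and asymptotics}

\begin{lem}\label{facts}
Let $\alpha>-1$ and $k\ge0$.
\begin{itemize}
\item[(a)] The function $\psi_k$ is continuous up to each side of $(0,\infty)$, and
$$\psi_k(y+i0)-\psi_k(y-i0)=\pi i\,y^\alpha\varphi_k(y).$$
\item[(b)] As $z\to0$, we have $z\psi_k(z)\to0$.
\item[(c)] As $z\to\infty$, we have
$$\varphi_k(z)=O\big(|\lambda|^{k-\alpha-\frac12}e^{\re\lambda}\big),\qquad
\psi_k(z)=O\big(|\lambda|^{k+\alpha-\frac12}e^{-\re\lambda}\big).$$
\item[(d)] As $z\to-\infty$ along the real axis, we have
$$\varphi_k(z)\sim\tfrac1{\sqrt{2\pi}}\,\lambda^{k-\alpha-\frac12}e^{\lambda},\qquad
\psi_k(z)\sim(-1)^k\sqrt{\tfrac\pi2}\,\lambda^{k+\alpha-\frac12}e^{-\lambda}.$$
In particular, the functions $\varphi_k$ are linearly independent.
\end{itemize}
\end{lem}

\begin{proof}
Formula numbers refer to \cite{AS}. At $z=y\pm i0$ we have $\lambda=e^{\mp i\pi/2}\sqrt y$. By 9.6.4, the two boundary values of $\lambda^\alpha K_\alpha(t\lambda)$ are
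$$\tfrac{\pi i}2\,y^{\alpha/2}H^{(1)}_\alpha(t\sqrt y)\quad\text{and}\quad-\tfrac{\pi i}2\,y^{\alpha/2}H^{(2)}_\alpha(t\sqrt y).$$
Their difference is $\pi i\,y^{\alpha/2}J_\alpha(t\sqrt y)$. Differentiating in $t$ gives (a).

By 9.6.29, $I_\alpha^{(k)}$ and $(-1)^kK_\alpha^{(k)}$ are convex combinations of the functions $I_\nu$ and $K_\nu$, respectively, with $|\nu-\alpha|\le k$. Near zero, $K_\nu(\lambda)=O(|\lambda|^{-|\nu|}\log\frac1{|\lambda|})$ by 9.6.6, 9.6.8 and 9.6.9. Hence $\psi_k=O(|\lambda|^{\alpha-|\alpha|}\log\frac1{|\lambda|})$, and (b) follows because $\alpha-|\alpha|>-2$.

For large $\lambda$ with $\re\lambda\ge0$, we have $K_\nu(\lambda)\sim\sqrt{\pi/(2\lambda)}\,e^{-\lambda}$ and $I_\nu(\lambda)=O(|\lambda|^{-1/2}e^{\re\lambda})$. On the positive axis, $I_\nu(\lambda)\sim e^\lambda/\sqrt{2\pi\lambda}$. These formulae (9.7.1, 9.7.2, and 9.2.1 with 9.6.3) give (c) and (d).
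\end{proof}

\section{Explicit Kernels for Weighted Spaces of Entire Functions.}

In this section $\alpha=s+m>-1$, and we also allow $m=0$, in which case $P=C=1$ and $A(t,y)=J_{\alpha,y}(t)$. Consider the measure
$$d\sigma(y)=\frac{y^\alpha\,dy}{P(y)},\qquad y>0.$$

\begin{defn}
Let $\E_s$ be the space of entire functions $F$ such that, for some $\varepsilon>0$,
$$F(z)=O\big(|\lambda|^{-s-1-\varepsilon}e^{\re\lambda}\big)\quad\text{as }z\to\infty.$$
\end{defn}

The density of $\sigma$ is integrable at zero and equivalent to $y^s$ at infinity. Therefore $\E_s\subset L^2(\sigma)$.

\subsection{The Cauchy transform}

\begin{defn}
For $u=\sum_{k=0}^{m+1}c_k\varphi_k$ with real $c_k$, put $\widehat u=\sum_{k=0}^{m+1}c_k\psi_k$. We call $u$ admissible if $\widehat u/P$ is holomorphic in $D$.
\end{defn}

By \eqref{values}, admissibility means that
\begin{equation}\label{adm}
\sum_kc_kK_{\alpha,v_j}^{(k)}(1)=0,\qquad j=1,\dots,m.
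\end{equation}

\begin{lem}\label{cauchy}
If $u$ is admissible, $F\in\E_s$ and $w\in D$, then
$$\frac12\int_0^\infty\frac{F(y)u(y)}{y-w}\,d\sigma(y)=F(w)\frac{\widehat u(w)}{P(w)}.$$
\end{lem}

\begin{proof}
The function $\Phi=F\widehat u/P$ is holomorphic in $D$. By Lemma \ref{facts}, its jump across the cut is $\pi i\,F(y)u(y)y^\alpha/P(y)$, and $z\Phi(z)\to0$ at zero. At infinity the exponential factors cancel, so that
$$\Phi(z)=O\big(|\lambda|^{(-s-1)+(m+1+\alpha-\frac12)-2m}\big)=O\big(|\lambda|^{-\frac12}\big).$$
Apply Cauchy's formula to $\Phi$ in the slit annulus $D\cap\{r<|z|<R\}$. As $r\to0$ and $R\to\infty$, the integrals over the two circles tend to zero, and the two sides of the cut give the stated integral.
\end{proof}

\subsection{The Wronskians}

\begin{lem}\label{nonzero}
We have $C(1)\ne0$.
\end{lem}

\begin{proof}
If $C(1)=0$, then \eqref{adm} has a nonzero real solution with $c_m=c_{m+1}=0$. By Lemma \ref{facts}(c), the corresponding function satisfies $u=O(|\lambda|^{-s-3/2}e^{\re\lambda})$, so $u\in\E_s$, and $u\widehat u/P=O(|z|^{-3/2})$. Take $F=u$ in Lemma \ref{cauchy}, multiply by $-w$ and let $w\to-\infty$. Monotone convergence gives $\int u^2\,d\sigma=0$. This contradicts the linear independence of the $\varphi_k$.
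\end{proof}

The determinant $B$ is obtained from $A$ by replacing the column of $m$-th derivatives with the column of $(m+1)$-st derivatives. Expanding both determinants along the last row and using \eqref{values}, we get
$$A(1,y)=y^{\alpha/2}a(y),\qquad B(1,y)=y^{\alpha/2}b(y),$$
where
\begin{equation}\label{ab}
a=C(1)\varphi_m+\cdots,\qquad b=C(1)\varphi_{m+1}+\cdots,
\end{equation}
and the dots stand for real linear combinations of $\varphi_0,\dots,\varphi_{m-1}$. Both $a$ and $b$ are admissible, since for them the sum in \eqref{adm} is a determinant with two equal rows.

\begin{lem}\label{det}
We have $\widehat a\,b-\widehat b\,a=C(1)^2P$.
\end{lem}

\begin{proof}
Let $\Delta=\widehat a\,b-\widehat b\,a$. Its jump across the cut is $\pi i\,y^\alpha(ab-ba)=0$, so it is holomorphic in $\C\setminus\{0\}$. By Lemma \ref{facts}(b) and (c), it is entire and $O(|z|^m)$ at infinity. Since $\Delta/P$ has no poles, Liouville's theorem shows that $\Delta/P$ is constant. As $z\to-\infty$, Lemma \ref{facts}(d) and \eqref{ab} give
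$$\Delta(z)\sim C(1)^2\,\frac{(-1)^m-(-1)^{m+1}}2\,\lambda^{2m}=C(1)^2z^m,$$
which determines the constant.
\end{proof}

\subsection{The reproducing kernel}

\begin{prop}\label{kernel}
The orthogonal projection of $L^2(\sigma)$ onto the closure of $\E_s$ has the kernel
$$\K(z,w)=\frac{a(z)b(w)-b(z)a(w)}{2\,C(1)^2\,(z-w)}.$$
Every element of this closure is the restriction of an entire function.
\end{prop}

\begin{proof}
The function $\K$ is entire in $(z,w)$ and real for real arguments. By Lemma \ref{facts}(c), $\K(z,w)=O(|\lambda|^{-s-3/2}e^{\re\lambda})$ as $z\to\infty$, locally uniformly in $w$. Hence $\K(\cdot,w)\in\E_s$, and for every $f\in L^2(\sigma)$ the function
$$Tf(w)=\int_0^\infty f(y)\K(y,w)\,d\sigma(y)$$
is entire. If $f\perp\E_s$, then $Tf=0$. If $F\in\E_s$, then Lemma \ref{cauchy} for $u=a$ and $u=b$, followed by Lemma \ref{det}, gives
$$TF(w)=F(w)\,\frac{\widehat a(w)b(w)-\widehat b(w)a(w)}{C(1)^2P(w)}=F(w)$$
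for $w\in D$, and hence for all $w$. Finally, if $F_j\in\E_s$ converge to $f$ in $L^2(\sigma)$, then $F_j=TF_j\to Tf$ pointwise. So $Tf=f$ almost everywhere.
\end{proof}

\section{Application to the Infinite Bessel Point Process.}

We work in the variable $y=4/x$, in which $g$ becomes $\wt g(y)=y^m/P(y)$. Multiplication by
$$\rho(y)=y^{\alpha/2}P(y)^{-1/2}=\sqrt{\wt g(y)}\,y^{s/2}$$
is a unitary map from $L^2(\sigma)$ onto $L^2(0,\infty)$. Let $M$ be the closure of $\rho\,\E_s$ in $L^2(0,\infty)$. By Proposition \ref{kernel}, $M$ consists of real-analytic functions, and the orthogonal projection $\wt\Pi$ onto $M$ has the kernel $\rho(y)\rho(y')\K(y,y')$, that is,
\begin{equation}\label{tilde}
\wt\Pi(y,y')=\frac{A(1,y)B(1,y')-B(1,y)A(1,y')}{2\sqrt{P(y)P(y')}\;C(1)^2\,(y-y')}.
\end{equation}

\subsection{The range of the projection}

\begin{lem}\label{range}
The space $\sqrt{\wt g}\,\wt H^{(s)}$ is a dense subspace of $M$.
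\end{lem}

\begin{proof}
For $m=0$ and with $\beta$ in place of $s$, the kernel \eqref{tilde} is the Bessel kernel \eqref{bessel} of order $\beta$. Therefore $\wt L^{(\beta)}$ is the closure of $y^{\beta/2}\E_\beta$.

The generators of $\wt V^{(s)}$ are $y^{s/2}e_k(y)$, $0\le k<n$, where $e_k(z)=z^k$, except that $e_{n-1}(z)=z^{n-1}J_0(\sqrt z)$ when $\beta=1$. All the $e_k$ lie in $\E_s$, because
$$2(n-1)=-s-1-(1-\beta)\quad\text{and}\quad J_0(\sqrt z)=O\big(|\lambda|^{-1/2}e^{\re\lambda}\big).$$
The function $e_k$ vanishes at zero to order exactly $k$, while the elements of $\E_s$ that vanish there to order at least $n$ form the space $z^n\E_\beta$. Hence $\E_s=\Span(e_0,\dots,e_{n-1})\oplus z^n\E_\beta$, and so
$$y^{s/2}\E_s=\wt V^{(s)}\oplus y^{\beta/2}\E_\beta.$$
Multiplication by $\sqrt{\wt g}$ is bounded on $L^2(0,\infty)$. It follows that
$$\rho\,\E_s\subset\sqrt{\wt g}\,\wt H^{(s)}\subset M.\qedhere$$
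\end{proof}

This identifies the kernel. It remains to check that $\sqrt{\wt g}\,\wt H^{(s)}$ is closed and that $\wt\Pi$ induces the normalized measure $\Psi_{\wt g}\wt\B^{(s)}$.

\subsection{The multiplicative functional}
By the Macchi--Soshnikov theorem \cite{S}, a locally trace class orthogonal projection $Q$ induces a determinantal probability measure $\mathbb P_Q$. We use the following general fact about these measures.

\begin{prop}[{\cite[\S2.3]{B13}}]\label{mult}
Let $Q$ be a locally trace class orthogonal projection in $L^2(0,\infty)$ with range $L$. Let $h\ge0$ be a bounded measurable function such that $\sqrt{|h-1|}\,Q\sqrt{|h-1|}$ is of trace class and $1+(h-1)Q$ is invertible. Then $\Psi_h\mathbb P_Q$ is a positive multiple of the determinantal probability measure induced by the orthogonal projection onto the closure of $\sqrt h\,L$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
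We first estimate the diagonal of $\wt\Pi$. Near zero, $\wt\Pi(y,y)=O(y^\alpha)$. For large $y$, we have $\re\lambda\le1$ on the circle $|z-y|=\sqrt y$. Lemma \ref{facts}(c) then gives $\K(z,y)=O(y^{-s-1/2})$ on this circle, and by the maximum principle also at its centre. Thus $\wt\Pi(y,y)=O(y^{-1/2})$ at infinity, and
\begin{equation}\label{trace}
\int_0^\infty\min(1,1/y)\,\wt\Pi(y,y)\,dy<\infty.
\end{equation}
For bounded $q\ge0$, the squared Hilbert--Schmidt norm of $\sqrt q\,\wt\Pi$ equals $\int q(y)\wt\Pi(y,y)\,dy$, by the reproducing property. In particular, $\wt\Pi$ is locally of trace class. Put $\mathbb P=\mathbb P_{\wt\Pi}$. By \eqref{trace}, $\mathbb P$-almost every configuration $Y$ satisfies $\sum_{y\in Y}\min(1,1/y)<\infty$. Consequently $\mathbb P$ is carried by $\bigcup_\delta\Conf_\delta$, and $\Psi_{\wt g}>0$ almost surely.

Fix $\delta>0$ and let $h=\chi_\delta/\wt g$. Since $|h-1|\le\mathrm{const}\cdot\min(1,1/y)$, the trace condition of Proposition \ref{mult} holds for $Q=\wt\Pi$, and $(h-1)\wt\Pi$ is compact. Multiplication by $\sqrt h$ is injective on $M$, by analyticity. If $f+(h-1)\wt\Pi f=0$, then the inner product with $\wt\Pi f$ gives $\int h|\wt\Pi f|^2dy=0$, so $\wt\Pi f=0$ and $f=0$. By the Fredholm alternative, $1+(h-1)\wt\Pi$ is invertible.

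By Lemma \ref{range}, the space $\chi_\delta\wt H^{(s)}=\sqrt h\sqrt{\wt g}\,\wt H^{(s)}$ is dense in $\sqrt h\,M$. It is closed by (ii), so the two spaces coincide. Injectivity now shows that $\sqrt{\wt g}\,\wt H^{(s)}=M$. Moreover, Proposition \ref{mult} and (ii) give
$$\wt\B^{(s)}\big|_{\Conf_\delta}=c_\delta\,\Psi_h\mathbb P=c_\delta\,\Psi_{\wt g}^{-1}\,\mathbb P\big|_{\Conf_\delta},\qquad 0<c_\delta<\infty.$$
The sets $\Conf_\delta$ are nested and have finite positive $\wt\B^{(s)}$-measure, so $c_\delta=c$ does not depend on $\delta$. Their union carries both measures. Hence $\Psi_{\wt g}\wt\B^{(s)}=c\,\mathbb P$.

Finally, the unitary map $f\mapsto2x^{-1}f(4/x)$ sends $M$ onto $\sqrt g\,H^{(s)}$ and transforms the kernel $\wt\Pi$ into $\frac4{xx'}\wt\Pi(4/x,4/x')$. Since $4/x-4/x'=4(x'-x)/(xx')$, formula \eqref{tilde} becomes \eqref{formula}.
\end{proof}

\begin{rem}\upshape
The theorem extends to repeated $v_j$ with the same proof. If $v$ occurs $r$ times, use the rows $\partial_v^iK_{\alpha,v}$, $0\le i<r$, in the Wronskians and in \eqref{adm}. The new conditions again say that $\widehat u/P$ is holomorphic in $D$, and distinctness was used nowhere else. In \cite{BQ}, the case $m=2$, $v_1=v_2$ is treated by a separate scaling limit.
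\end{rem}

\end{document}
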